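\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Global well-posedness and scattering for the mass-critical nonlinear Schr\"odinger equation with nonhomogeneous boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the defocusing equation
\[
i\partial_tu+\Delta u=|u|^pu,\qquad (x,t)\in\R^n_+\times\R_+,
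\]
with initial data in $L^2$ and Dirichlet data in the optimal, scale-invariant trace space $\cH^0$. The mass is not conserved, and global existence for large data was known only for $p\le\frac2n$. For axially symmetric data of arbitrary size in dimensions $n\ge6$, we prove global well-posedness in the whole range $0<p\le\frac4n$. At the mass-critical power $p=\frac4n$ the solutions scatter, with bounds that are polynomial in the data. The proof uses a virial functional that is bounded on $L^2$ and retains the defocusing sign. Without symmetry, we obtain global solutions for $p\le\frac4{n+2}$ when $n\ge3$, and for $p=\frac4n$ when $n\ge4$ and the boundary data are more regular.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the initial-boundary value problem (IBVP) for the nonlinear Schr\"odinger (NLS) equation on a half-space,
\begin{equation}\label{ibvp}
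\left\{\begin{aligned}
&i\partial_tu+\Delta u+\lambda|u|^pu=0,&&(x,t)\in\R^n_+\times\R_+,\\
&u(x,0)=u_0(x),&&x\in\R^n_+,\\
&u(x',0,t)=h_0(x',t),&&(x',t)\in\R^{n-1}\times\R_+.
\end{aligned}\right.
\end{equation}
Here $n\ge3$, $x=(x',x_n)$ and $0<p\le\frac4n$. The equation is defocusing for $\lambda=-1$ and focusing for $\lambda=1$. The problem describes a nonlinear dispersive medium driven through a wall, and the wall exchanges mass with the medium. We ask whether it can supply an infinite mass in finite time.

On the whole space the $L^2$ theory is well understood. For $p<\frac4n$, Tsutsumi \cite{Ts} obtained global solutions from conservation of mass. At the critical power $p=\frac4n$, local solutions were constructed by Cazenave and Weissler \cite{CW}. Global existence and scattering for the defocusing critical equation in dimensions $n\ge3$ are due to Tao, Visan and Zhang \cite{TVZ} for radial data and to Dodson \cite{Do} for general data. A new proof in two dimensions was recently given by Wang \cite{Wa}. By odd reflection, the results for general data apply to \eqref{ibvp} when $h_0=0$.

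Much less is known when $h_0\ne0$. Strauss and Bu \cite{SB} constructed global finite-energy solutions of the defocusing equation with smooth boundary data. On the half-line, the local theory with optimal boundary regularity was developed in \cite{Ho,BSZ,FHM,ET}, and Bona, Sun and Zhang \cite{BSZ} proved global results in $H^s$, $s\ge1$. In higher dimensions, Ran, Sun and Zhang \cite{RSZ} and Audiard \cite{Au} identified the natural space $\cH^s$ for the boundary data. Its norm is
\begin{equation}\label{Hs}
\|h\|_{\cH^s}^2=\int_{\R^{n-1}\times\R}(1+|\xi'|^2+|\tau|)^s\,\big||\xi'|^2+\tau\big|^{\frac12}\,|\widehat h(\xi',\tau)|^2\,d\xi'\,d\tau ,
\end{equation}
and on $\{t>0\}$ one uses the restriction norm. This is the regularity of the traces of free waves with $H^s$ data. The $\cH^0$ norm is invariant under the scaling that preserves the mass.

For data in $L^2\times\cH^0$ the energy and the momentum are undefined, and the mass flux through the wall involves the unknown Neumann trace. The first global result for large data in this class is due to Fan, Li and Liu \cite{FLL}. They proved the endpoint Strichartz estimate for the linear IBVP, subtracted the linear solution, and bounded the mass of the remainder by Gronwall's inequality. This gives global solutions for $p\le\frac2n$, which is half of the range allowed by scaling.

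Our aim is to reach the full range $p\le\frac4n$, including the critical power, in the same class $L^2\times\cH^0$. We do this for the defocusing equation in dimensions $n\ge6$, for data that share the rotational symmetry of the half-space. To our knowledge, this is the first global result for large data at a critical power with nonzero boundary data of critical regularity.

\subsection{Statement of results}
We identify functions on $\R^n_+$ with their odd extensions in $x_n$. Put $F(u)=|u|^pu$ and $2^*=\frac{2n}{n-2}$. Throughout, $v$ denotes the solution of the linear problem
\begin{equation}\label{lin}
i\partial_tv+\Delta v=0\ \text{ in }\R^n_+\times\R_+,\qquad v|_{t=0}=0,\qquad v|_{x_n=0}=h_0 .
\end{equation}

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{ibvp} on $[0,T)$ is a function
\[
u\in C([0,T);L^2(\R^n_+))\cap L^2_{\rm loc}([0,T);L^{2^*}(\R^n_+))
\]
such that $w=u-v$ satisfies
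\begin{equation}\label{duhamel}
w(t)=e^{it\Delta}u_0+i\lambda\int_0^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau .
\end{equation}
\end{definition}

By \cite[Propositions 2.1, 2.3 and 2.12]{FLL}, $v$ and $w$ are continuous in $x_n$ with values in $\cH^0$, locally in time. Since $w$ is odd, it vanishes at $x_n=0$. Hence $u$ is a distributional solution with strong traces in the sense of \cite{Ho,FLL}.

\begin{definition}
Let $2\le d\le n-1$ and write $x=(y,z)\in\R^d\times\R^{n-d}$. A function is \emph{$d$-symmetric} if it depends on $y$ only through $|y|$. For $d=n-1$ we call it \emph{axially symmetric}.
\end{definition}

Our condition on the dimensions is
\begin{equation}\label{eta}
\eta:=\frac12-\frac1n-\frac1{d-1}>0 .
\end{equation}
It holds for axial symmetry whenever $n\ge6$. For $n\ge7$ it already holds with $d=4$, so the data may depend arbitrarily on all but four of the variables.

\begin{theorem}[Global well-posedness and scattering for $p=\frac4n$]\label{thm:crit}
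Let $\lambda=-1$ and $p=\frac4n$, and assume \eqref{eta}. For all $d$-symmetric $u_0\in L^2(\R^n_+)$ and $h_0\in\cH^0$, the IBVP \eqref{ibvp} has a unique global solution, which depends continuously on the data. With $K=1+\|u_0\|_{L^2}^2+\|h_0\|_{\cH^0}^{1/\eta}$, it satisfies
\begin{equation}\label{mainbound}
\sup_{t\ge0}\|u(t)\|_{L^2}^2\le C_nK,\qquad
\int_0^\infty\!\!\int_{\R^n_+}|u|^{2+\frac4n}\,dx\,dt\le C_nK^{1+\frac2{d-1}} .
\end{equation}
Moreover, there is $u_+\in L^2(\R^n_+)$ such that
\[
\lim_{t\to\infty}\|u(t)-e^{it\Delta_D}u_+\|_{L^2(\R^n_+)}=0,
\]
where $\Delta_D$ is the Dirichlet Laplacian.
\end{theorem}

\begin{theorem}[Global well-posedness for $p<\frac4n$]\label{thm:sub}
Let $\lambda=-1$ and $0<p<\frac4n$, and assume \eqref{eta}. For all $d$-symmetric $u_0\in L^2(\R^n_+)$ and $h_0\in\cH^0$, the IBVP \eqref{ibvp} has a unique global solution. It depends continuously on the data, and
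\begin{equation}\label{subbound}
\|u(t)\|_{L^2}^2\le C_{n,p}\Big(1+\|u_0\|_{L^2}^2+\big((1+t)\|h_0\|_{\cH^0}\big)^{1/\eta}\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:idea}
Let $p=\frac4n$, let $M$ be the largest mass of $w$ on a time interval, and put $S=\iint|w|^{p+2}$. For large $M$, the mass supplied by the wall is at most a constant times $\|h_0\|_{\cH^0}M^{1/n}(S+M)^{1/2}$. To close an a priori estimate in this way, we need $S$ to be much smaller than $M^{2-2/n}$. The compactness arguments of \cite{TVZ,Do} bound $S$ by an unspecified function of $M$, which is not enough. We prove directly that $S\lesssim M^{1+2/(d-1)}$, in three steps.
\begin{enumerate}[label=(\roman*)]
\item In the virial identity \cite{Gl} we replace the generator $\mathcal D$ of the dilations in $y$ by the bounded operator $\Lambda\arctan(\mathcal D/\Lambda)$. These dilations are tangent to the wall. The new functional is monotone for the linear flow (Proposition \ref{prop:virial}). The use of a bounded function of $\mathcal D$ as a monotone quantity for linear equations goes back to Soffer \cite{So}.
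\item The nonlinearity contributes the full positive term of the virial identity. The error involves only the change of $w$ under dilations by factors $1+O(1/\Lambda)$ (Lemma \ref{lem:trap}).
\item For symmetric solutions this change is small in the endpoint Strichartz norm as soon as $\Lambda\gg M^{2/(d-1)}$ (Proposition \ref{prop:reg}). The gain is related to the weighted estimates for radial functions in \cite{Vi,TVZ}.
\end{enumerate}
The subtraction of the linear solution and the endpoint estimate for it are taken from \cite{FLL}. The proofs of Theorems \ref{thm:crit} and \ref{thm:sub} do not use the theorems of \cite{TVZ,Do}.
\end{remark}

For data without symmetry we have two partial results, whose proofs are more elementary. Here $\cH^s_0$ is the closure of $C_c^\infty(\R^{n-1}\times\R_+)$ in $\cH^s$.

\begin{theorem}[Global well-posedness without symmetry]\label{thm:nosym}
Let $u_0\in L^2(\R^n_+)$. The IBVP \eqref{ibvp} has a unique global solution in each of the following cases:
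\begin{enumerate}[label=(\roman*)]
\item $n\ge3$, $\lambda=\pm1$, $\frac2n\le p\le\frac4{n+2}$ and $h_0\in\cH^0$;
\item $n\ge4$, $\lambda=-1$, $p=\frac4n$ and $h_0\in\cH^s_0$, where $s=1$ if $n\ge5$ and $1<s<2$ if $n=4$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $h_0\in\cH^0$, the range $\frac4{n+2}<p\le\frac4n$ is not settled here when the data have no symmetry, when $n\le5$, or when the equation is focusing. In the proofs of Theorems \ref{thm:crit} and \ref{thm:sub}, symmetry enters only through Lemma \ref{lem:shell} and Proposition \ref{prop:piece}.
\end{remark}

Section \ref{sec2} contains the linear estimates. Section \ref{sec3} gives the local theory and a continuation criterion. In Section \ref{sec4} we derive the a priori estimates and prove the three theorems.

\subsection{Notation}
\begin{itemize}[label={--}]
\item Spatial norms and integrals are taken over $\R^n$ unless another domain is shown.
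\item We put $q=p+2$, $2_*=\frac{2n}{n+2}$, $r=|y|$ and $\beta=\frac{d-1}n$.
\item For a time interval $I$ we set
\[
X=L^2(I;L^{2^*}),\qquad X'=L^2(I;L^{2_*}),\qquad Y=L^{2+\frac4n}(I\times\R^n),\qquad Z=C_b(I;L^2)\cap X ,
\]
and $Y'$ is the dual of $Y$. We write $X(I)$ and so on when the interval needs to be shown.
\item The dilations in $y$ and their differences are
\[
U_bf(y,z)=f(e^by,z),\qquad T_b=e^{db/2}U_b,\qquad \delta_b=U_b-1 .
\]
The group $T_b$ is unitary on $L^2$, and $\|U_bf\|_{L^\rho}=e^{-db/\rho}\|f\|_{L^\rho}$.
\item We put $\kappa=0$ if $p=\frac4n$ and $\kappa=1$ otherwise. Then
\begin{equation}\label{pointwise}
|F(\zeta)-F(\zeta')|\lesssim(|\zeta|+|\zeta'|)^p|\zeta-\zeta'|,\qquad |\zeta|^p\le\kappa+|\zeta|^{\frac4n}.
\end{equation}
If $\kappa|I|\le1$ and $\vartheta=\frac{np}4$, H\"older's inequality gives
\begin{equation}\label{interp}
\|f\|_{L^q_{t,x}}^q\le\|f\|_{L^\infty L^2}^{2(1-\vartheta)}\Big(\|f\|_{L^\infty L^2}^{4/n}\|f\|_X^2\Big)^{\vartheta}.
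\end{equation}
In particular $Z\subset Y$.
\item The constants implied by $\lesssim$ depend only on $n$, $p$, $s$ and fixed cutoff functions.
\end{itemize}

\section{Linear estimates}\label{sec2}
We first recall what is needed about the boundary wave $v$. The rest of the section concerns the equation satisfied by the remainder $w$.

\subsection{Reduced initial-boundary value problem}

\begin{proposition}[See {\cite[Proposition 2.11]{FLL}}]\label{prop:v}
Let $n\ge3$, and let $s=0$ or $1\le s<2$. For $h_0\in\cH^s_0$, the solution of \eqref{lin} satisfies
\[
\|v\|_{C_b([0,\infty);H^s(\R^n_+))}+\|v\|_{L^2(\R_+;W^{s,2^*}(\R^n_+))}\lesssim\|h_0\|_{\cH^s}.
\]
\end{proposition}

We have $\cH^0_0=\cH^0$ (see \cite{Au}). From now on we write
\begin{equation}\label{D}
D:=\|v\|_{Z([0,\infty))}\lesssim\|h_0\|_{\cH^0}.
\end{equation}

\begin{corollary}\label{cor:v}
For $h_0\in\cH^0$, the function $e^{-it\Delta}v(t)$ has a limit in $L^2$ as $t\to\infty$. If $h_0$ is $d$-symmetric, then so is $v$.
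\end{corollary}

\begin{proof}
If $h_0\in C_c^\infty(\R^{n-1}\times(0,T))$, uniqueness for the linear problem gives $v(t)=e^{i(t-T)\Delta}v(T)$ for $t\ge T$. The first assertion follows by density and \eqref{D}. The second holds because the map $h_0\mapsto v$ commutes with rotations in $y$.
\end{proof}

\subsection{Forced initial value problem}
Let $I=[t_0,t_1]$ and consider, on the whole space,
\begin{equation}\label{forced}
i\partial_tw+\Delta w=G,\qquad w(t_0)\in L^2 .
\end{equation}
The Strichartz estimates \cite{KT} state that
\begin{equation}\label{str}
\|w\|_Z\lesssim\|w(t_0)\|_{L^2}+\|G\|_{L^{\gamma'}(I;L^{\rho'})},\qquad \frac2\gamma+\frac n\rho=\frac n2,\quad 2\le\gamma\le\infty .
\end{equation}
The spaces $L^1L^2$, $Y'$ and $X'$ are all of this form. For $G\in L^1L^2+X'$, approximation by Schwartz functions gives
\begin{equation}\label{mass}
\|w(t)\|_{L^2}^2-\|w(t_0)\|_{L^2}^2=2\im\int_{t_0}^t\!\int G\,\overline w\,dx\,d\tau .
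\end{equation}

For $\Lambda\ge2d$ we define
\begin{equation}\label{A}
A_\Lambda f=\lim_{b_0\downarrow0}\frac\Lambda2\int_{b_0}^\infty e^{-\Lambda b}\,(T_bf-T_{-b}f)\,\frac{db}b .
\end{equation}
Writing $T_b=e^{ib\mathcal D}$, we have $A_\Lambda=i\Lambda\arctan(\mathcal D/\Lambda)$. This operator is skew-adjoint on $L^2$. It is a bounded substitute for $i\mathcal D=y\cdot\nabla_y+\frac d2$.

\begin{lemma}\label{lem:A}
For $1<\rho<\infty$ and $f\in L^\rho$, the limit \eqref{A} exists in $L^\rho$, and $\|A_\Lambda f\|_{L^\rho}\le C_\rho\Lambda\|f\|_{L^\rho}$.
\end{lemma}

\begin{proof}
Put $g(\sigma,\nu,z)=e^{d\sigma/\rho}f(e^\sigma\nu,z)$ for $\nu\in\mathbb S^{d-1}$. The map $f\mapsto g$ is an isometry onto $L^\rho(d\sigma\,d\nu\,dz)$. It transforms $\frac2\Lambda A_\Lambda$ into
\[
g\longmapsto{\rm p.v.}\int_\R e^{-\Lambda|b|+cb}\,g(\sigma+b,\nu,z)\,\frac{db}b,\qquad c=d\Big(\frac12-\frac1\rho\Big),\quad |c|\le\frac\Lambda4 .
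\]
The kernel differs from $b^{-1}\mathbf 1_{|b|\le1/\Lambda}$ by a function whose $L^1$ norm is bounded independently of $\Lambda$. The lemma now follows from the uniform boundedness and the convergence of the truncated Hilbert transforms on $L^\rho(\R)$.
\end{proof}

We measure the regularity of $w$ under dilations by the two nonincreasing functions
\begin{equation}\label{moduli}
\omega(\Lambda)=\sup_{|b|\le1/\Lambda}\big\|r^{-1}\delta_bw\big\|_{L^2(I\times\R^n)},\qquad
\Omega(\Lambda)=\sup_{|b|\le1/\Lambda}\|\delta_bw\|_{X(I)} .
\end{equation}

\begin{proposition}\label{prop:virial}
There are $c,C>0$ with the following property. If $w$ solves \eqref{forced} with $G\in L^1L^2+X'$, then for all $\Lambda\ge2d$,
\begin{equation}\label{virial}
c\,\Lambda^2\omega(\Lambda)^2+2\re\int_I\!\int\overline G\,A_\Lambda w\,dx\,dt\le C\Lambda\|w\|_{L^\infty L^2}^2 .
\end{equation}
\end{proposition}

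\begin{proof}
Suppose first that $w(t_0)$ and $G$ are Schwartz functions. Then the integral \eqref{A} for $A_\Lambda w(t)$ converges absolutely in $H^1$. Put $V(t)=\im\int\overline w\,A_\Lambda w\,dx$, so that $|V(t)|\lesssim\Lambda\|w(t)\|_{L^2}^2$. Since $A_\Lambda$ is skew-adjoint,
\begin{equation}\label{Vprime}
V'=2\im\int\overline{\partial_tw}\,A_\Lambda w\,dx
=2\re\int\nabla\overline w\cdot\nabla A_\Lambda w\,dx+2\re\int\overline G\,A_\Lambda w\,dx .
\end{equation}
Call the first term on the right $\mathcal K(t)$. The $z$-derivatives do not contribute to it, because they commute with $A_\Lambda$.

Let $\mu$ be the spectral measure of $\mathcal D$ for the vector $\nabla_yw(t)$. Thus
\[
\re\int\nabla_y\overline w\cdot T_{\pm b}\nabla_yw\,dx=\int_\R\cos(b\sigma)\,d\mu(\sigma).
\]
Using $\nabla_yT_b=e^bT_b\nabla_y$ and $(e^b-e^{-b})/b=\int_{-1}^1e^{ab}\,da$, we obtain
\begin{equation}\label{K}
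\begin{aligned}
\mathcal K&=\Lambda\int_\R\int_{-1}^1\int_0^\infty e^{-(\Lambda-a)b}\cos(b\sigma)\,db\,da\,d\mu(\sigma)\\
&=\int_\R\int_{-1}^1\frac{\Lambda(\Lambda-a)}{(\Lambda-a)^2+\sigma^2}\,da\,d\mu(\sigma)
\gtrsim\int_\R\frac{\Lambda^2}{\Lambda^2+\sigma^2}\,d\mu(\sigma).
\end{aligned}
\end{equation}
On the other hand,
\[
r^{-1}\delta_bw=\frac y{|y|}\cdot\int_0^be^{(1-\frac d2)a}\,T_a\nabla_yw\,da .
\]
For $|b|\le1/\Lambda$ we have $\big|\int_0^be^{(1-\frac d2+i\sigma)a}\,da\big|\lesssim\min\{\Lambda^{-1},|\sigma|^{-1}\}$. Hence \eqref{K} and the spectral theorem give
\[
\Lambda^2\|r^{-1}\delta_bw(t)\|_{L^2}^2\lesssim\mathcal K(t).
\]
Integrating \eqref{Vprime} over $I$ proves \eqref{virial} for Schwartz data.

In general, approximate $w(t_0)$ in $L^2$ and $G$ in $L^1L^2+X'$. By \eqref{str}, the solutions converge in $Z$. The term containing $G$ converges by Lemma \ref{lem:A} with $\rho=2$ and $\rho=2^*$. For the first term we apply Fatou's lemma with $b$ fixed.
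\end{proof}

\subsection{Forced initial value problem with symmetry}
Away from $\{y=0\}$, a $d$-symmetric function solves an equation in only $n-d+1$ space variables. The pair $(2,2^*)$ is subcritical in that dimension. The next lemma turns this into a gain in a free parameter $\Gamma$.

\begin{lemma}\label{lem:shell}
Let $f\in C(I;L^2)$ and $G_0,G_1,G_2$ be $d$-symmetric. Suppose that
\[
i\partial_tf+\Delta f=G_0+G_1+G_2
\]
in the sense of distributions on $\{y\ne0\}$. Then for every $\Gamma\ge1$,
\begin{equation}\label{shell}
\begin{aligned}
\|f\|_X\lesssim{}&\Gamma^{-\frac\beta2}\big(\|f(t_0)\|_{L^2}+\|G_0\|_{L^1L^2}\big)+\Gamma^{-\beta}\|G_2\|_{X'}\\
&+\Gamma^{-\frac{1+\beta}2}\Big(\Gamma\|r^{-1}f\|_{L^2_{t,x}}+\|\partial_rf\|_{L^2_{t,x}}+\|rG_1\|_{L^2_{t,x}}\Big).
\end{aligned}
\end{equation}
The constant does not depend on $I$.
\end{lemma}

\begin{proof}
We may assume that $t_0=0$ and that the right-hand side is finite.

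\emph{Step 1: the damped flow.} In this step the spatial norms are taken over $\R_r\times\R^{n-d}_z$. Put $L=\partial_r^2+\Delta_z$. Since $(n-d+1)(\frac12-\frac1{2^*})=1-\beta$, the dispersive estimate reads
\[
\|e^{itL}\|_{L^{2_*}\to L^{2^*}}\lesssim|t|^{\beta-1}.
\]
Define $\mathcal GH(t)=\int_0^te^{-\Gamma(t-\tau)}e^{i(t-\tau)L}H(\tau)\,d\tau$. The function $e^{-\Gamma|t|}|t|^{\beta-1}$ has integral $C\Gamma^{-\beta}$. Young's inequality therefore gives
\begin{equation}\label{d1}
\|\mathcal GH\|_{L^2L^{2^*}}\lesssim\Gamma^{-\beta}\|H\|_{L^2L^{2_*}} .
\end{equation}
Since $e^{-\Gamma(t+\tau)}\le e^{-\Gamma|t-\tau|}$ for $t,\tau\ge0$, the same bound and the $TT^*$ argument give
\begin{equation}\label{d2}
\|e^{-\Gamma t}e^{itL}\phi\|_{L^2(\R_+;L^{2^*})}\lesssim\Gamma^{-\frac\beta2}\|\phi\|_{L^2}\qquad(\Gamma>0).
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\|\mathcal GH(t)\|_{L^{2^*}}^2\le\Gamma^{-1}\int_0^te^{-\Gamma(t-\tau)}\|e^{i(t-\tau)L}H(\tau)\|_{L^{2^*}}^2\,d\tau .
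\]
Integrating in $t$ and using \eqref{d2} with $\Gamma/2$, we obtain the first of the two estimates
\begin{equation}\label{d3}
\|\mathcal GH\|_{L^2L^{2^*}}\lesssim\Gamma^{-\frac{1+\beta}2}\|H\|_{L^2L^2},\qquad
\|\mathcal GH\|_{L^2L^{2^*}}\lesssim\Gamma^{-\frac\beta2}\|H\|_{L^1L^2}.
\end{equation}
The second follows from \eqref{d2} and Minkowski's inequality.

\emph{Step 2: one shell.} Choose $\chi\in C_c^\infty(\frac12,4)$ with $\chi=1$ on $[1,2]$, and regard $g=\chi(r)f$ as a function of $(t,r,z)$. Then
\[
(i\partial_t+L+i\Gamma)g=\chi(G_0+G_1+G_2)+H,\qquad |H|\lesssim\mathbf 1_{\{1/2<r<4\}}\big(\Gamma|f|+|\partial_rf|\big).
\]
On the support of $\chi$ the measures $dr\,dz$ and $r^{d-1}dr\,dz$ are comparable. Duhamel's formula and \eqref{d1}--\eqref{d3} now give \eqref{shell}, with the left-hand side restricted to $\{1\le r\le2\}$ and the right-hand side restricted to $\{\frac12<r<4\}$. The constant does not depend on $I$.

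\emph{Step 3: summation.} Every norm in \eqref{shell} is invariant under
\[
f\mapsto\nu^{\frac n2}f(\nu x,\nu^2t),\qquad G_k\mapsto\nu^{\frac n2+2}G_k(\nu x,\nu^2t),\qquad \nu>0 .
\]
Hence the estimate of Step 2 holds on each shell $\{2^j\le r\le2^{j+1}\}$, $j\in\mathbb Z$. We square these estimates and sum over $j$. Since $2^*\ge2$, the left-hand sides add up to at least $\|f\|_X^2$. On the right we use the bounded overlap of the enlarged shells, the inequality $2_*\le2$ for $G_2$, and Minkowski's inequality for $G_0$.
\end{proof}

\subsection{End of the linear estimates}
For $\psi\in C_c^\infty(-1,1)$ and $\Lambda\ge2d$, set
\[
Q^\psi_\Lambda f=\int_\R\Lambda\psi(\Lambda b)\,U_bf\,db .
\]
These operators are bounded on every $L^\rho$, uniformly in $\Lambda$. If $\int\psi=0$, then $U_b$ may be replaced by $\delta_b$ in the definition. From $r\partial_rU_bf=\partial_bU_bf$ we obtain
\begin{equation}\label{Qder}
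r\partial_rQ^\psi_\Lambda f=-\Lambda\,Q^{\psi'}_\Lambda f .
\end{equation}

\begin{proposition}\label{prop:piece}
Let $w$ be a $d$-symmetric solution of \eqref{forced} with $G\in L^1L^2+X'$, and let $\int\psi=0$. If $Q^\psi_\Lambda G=G_0+G_2$ with $d$-symmetric $G_0$ and $G_2$, then
\begin{equation}\label{piece}
\|Q^\psi_\Lambda w\|_X\lesssim\Lambda^{-\frac\beta2}\Big(\|w\|_{L^\infty L^2}+\Lambda^{\frac12}\omega(\Lambda)+\|G_0\|_{L^1L^2}\Big)+\Lambda^{-\beta}\|G_2\|_{X'} .
\end{equation}
\end{proposition}

\begin{proof}
Put $f=Q^\psi_\Lambda w$. Since $U_b\Delta_y=e^{-2b}\Delta_yU_b$, we have $i\partial_tf+\Delta f=G_0+G_1+G_2$, where
\[
G_1=\int m(b)\,\Delta_yU_bw\,db,\qquad m(b)=\Lambda\psi(\Lambda b)(1-e^{-2b}).
\]
On $d$-symmetric functions, $r^2\Delta_y=(r\partial_r)^2+(d-2)r\partial_r$. Integrating by parts in $b$, we find on $\{y\neq0\}$ that
\[
r^2G_1=\int\big(m''-(d-2)m'\big)\,U_bw\,db=\int\big(m''-(d-2)m'\big)\,\delta_bw\,db .
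\]
The function $m$ is supported in $\{|b|\le1/\Lambda\}$, and $\|m'\|_{L^1}+\|m''\|_{L^1}\lesssim\Lambda$. Together with \eqref{Qder} and $\int\psi=\int\psi'=0$, this gives
\[
\Lambda\|r^{-1}f\|_{L^2_{t,x}}+\|\partial_rf\|_{L^2_{t,x}}+\|rG_1\|_{L^2_{t,x}}\lesssim\Lambda\,\omega(\Lambda).
\]
Now apply Lemma \ref{lem:shell} with $\Gamma=\Lambda$.
\end{proof}

Fix $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$. Put $\psi_0=\varphi'$ and $\psi_1(b)=2\varphi(2b)-\varphi(b)$. Both functions have integral zero.

\begin{lemma}\label{lem:LP}
For $w\in X$ and $\Lambda\ge2d$,
\[
\Omega(\Lambda)\lesssim\|Q^{\psi_0}_\Lambda w\|_X+\sum_{j\ge0}\|Q^{\psi_1}_{2^j\Lambda}w\|_X .
\]
\end{lemma}

\begin{proof}
The group $U_b$ is strongly continuous on $X$, so
\[
w=Q^\varphi_\Lambda w+\sum_{j\ge0}Q^{\psi_1}_{2^j\Lambda}w\quad\text{in }X .
\]
For $|b|\le1/\Lambda$ the operators $\delta_b$ are uniformly bounded on $X$, which takes care of the series. For the first term, \eqref{Qder} gives $\delta_bQ^\varphi_\Lambda w=-\Lambda\int_0^bU_aQ^{\psi_0}_\Lambda w\,da$.
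\end{proof}

\section{Local well-posedness for the nonlinear Schr\"odinger equation}\label{sec3}
Given Proposition \ref{prop:v}, the local theory follows the classical argument of \cite{Ts,CW}. The subcritical case is also treated in \cite{FLL}. No symmetry is assumed in this section.

\begin{proposition}\label{prop:local}
Let $\lambda=\pm1$, $0<p\le\frac4n$, $u_0\in L^2(\R^n_+)$ and $h_0\in\cH^0$. Then \eqref{ibvp} has a unique maximal solution $u$, defined on $[0,T_{\max})$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $T<T_{\max}$, the map from the data to $u\in Z([0,T])$ is defined and Lipschitz near $(u_0,h_0)$.
\item If the data are $d$-symmetric, then so are $u$ and $w$.
\item If $T_{\max}<\infty$, then $\|u\|_{L^q((0,T_{\max})\times\R^n)}=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
On a bounded interval $I$, \eqref{pointwise} and H\"older's inequality give
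\begin{equation}\label{lip}
\|F(u)-F(\tilde u)\|_{L^1L^2+Y'}\lesssim\Big(|I|+(\|u\|_Y+\|\tilde u\|_Y)^{\frac4n}\Big)\|u-\tilde u\|_Z .
\end{equation}
Given $t_0\ge0$ and an odd function $w_0\in L^2$, put $u^0=v+e^{i(t-t_0)\Delta}w_0$. For a small $\varrho>0$, choose $I=[t_0,t_1]$ so short that
\[
\|u^0\|_{Y(I)}\le\varrho,\qquad |I|\,(1+\|u^0\|_{L^\infty L^2})\le\varrho^2 .
\]
By \eqref{str} and \eqref{lip}, the map $u\mapsto u^0+i\lambda\int_{t_0}^te^{i(t-\tau)\Delta}F(u)\,d\tau$ is a contraction on the set of odd $u$ with $\|u-u^0\|_{Z(I)}\le\varrho$. This gives a local solution. For symmetric data the map preserves $d$-symmetry, by Corollary \ref{cor:v}, and (ii) follows. Uniqueness and (i) follow from \eqref{lip} and \eqref{D}, after dividing $[0,T]$ into finitely many short intervals on which the $Y$ norms are small.

For (iii), suppose that $T_{\max}$ and the norm are both finite. Define $\gamma$ by $\frac2\gamma+\frac nq=\frac n2$. Then $\gamma\ge q$, so $F(u)\in L^{\gamma'}((0,T_{\max});L^{q'})$. By \eqref{str}, $w(t)$ converges in $L^2$ as $t\uparrow T_{\max}$, and $w\in X((0,T_{\max}))$. The construction above with $t_0=T_{\max}$ extends the solution, which is a contradiction.
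\end{proof}

\section{Global well-posedness for the nonlinear Schr\"odinger equation}\label{sec4}

\subsection{The nonlinear term in the virial inequality}
For smooth, decaying $f$, integration by parts gives
\[
2\re\int\overline{F(f)}\,\Big(y\cdot\nabla_y+\frac d2\Big)f\,dx=\frac{dp}q\|f\|_{L^q}^q .
\]
The next lemma is the counterpart of this identity for $A_\Lambda$. It is essential that every factor in the error term is a difference $\delta_bf$.

\begin{lemma}\label{lem:trap}
Let $0<p\le1$, $f\in L^q$ and $\Lambda\ge2d$. Then
\begin{equation}\label{trap}
2\re\int\overline{F(f)}\,A_\Lambda f\,dx\ge\frac{dp}q\|f\|_{L^q}^q-C\Lambda\int_0^\infty e^{-\Lambda b/2}\,\|\delta_bf\|_{L^q}^q\,\frac{db}b .
\end{equation}
\end{lemma}

\begin{proof}
We first show that for all $\zeta,\zeta'\in\mathbb C$,
\begin{equation}\label{two}
\Big|(|\zeta|^p-|\zeta'|^p)\re(\overline\zeta\zeta')-\frac pq\big(|\zeta|^q-|\zeta'|^q\big)\Big|\lesssim|\zeta-\zeta'|^q .
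\end{equation}
Write $\re(\overline\zeta\zeta')=\frac12(|\zeta|^2+|\zeta'|^2)-\frac12|\zeta-\zeta'|^2$. The last term gives an acceptable contribution, because $\big||\zeta|^p-|\zeta'|^p\big|\le|\zeta-\zeta'|^p$. By homogeneity and antisymmetry, it remains to show that
\[
\Phi(a)=\frac12(1-a^p)(1+a^2)-\frac pq(1-a^q)
\]
satisfies $|\Phi(a)|\lesssim(1-a)^q$ on $[0,1]$. We have
\[
\Phi'(a)=a-\frac p2a^{p-1}+\Big(\frac p2-1\Big)a^{p+1},
\]
and so $\Phi(1)=\Phi'(1)=\Phi''(1)=0$. The function $\Phi$ is bounded on $[0,1]$ and smooth near $1$. Hence $|\Phi(a)|\lesssim(1-a)^3\le(1-a)^q$, which proves \eqref{two}.

For $b>0$ put $J(b)=\re\int\overline{F(f)}\,(T_bf-T_{-b}f)\,dx$. The adjoint of $T_{-b}$ is $T_b$, and $U_bF(f)=F(U_bf)$. Therefore
\[
J(b)=e^{db/2}\int\big(|f|^p-|U_bf|^p\big)\re\big(\overline f\,U_bf\big)\,dx .
\]
We apply \eqref{two} and use $\|U_bf\|_{L^q}^q=e^{-db}\|f\|_{L^q}^q$. This gives
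\[
J(b)\ge\frac{2p}q\sinh\Big(\frac{db}2\Big)\|f\|_{L^q}^q-Ce^{db/2}\|\delta_bf\|_{L^q}^q
\ge b\,\frac{dp}q\|f\|_{L^q}^q-Ce^{db/2}\|\delta_bf\|_{L^q}^q .
\]
By Lemma \ref{lem:A}, the left-hand side of \eqref{trap} is the limit of $\Lambda\int_{b_0}^\infty e^{-\Lambda b}J(b)\,b^{-1}\,db$ as $b_0\downarrow0$. Since $\Lambda\ge d$, \eqref{trap} follows.
\end{proof}

\subsection{Regularity under dilations}\label{sec42}
In this subsection and the next, $\lambda=-1$ and \eqref{eta} holds. In particular $n\ge6$ and $p<1$. Let $u=v+w$ be a solution with $d$-symmetric data. Let $I=[t_0,t_1]\subset[0,T_{\max})$ satisfy $\kappa|I|\le1$, and let $M$ be any number with
\begin{equation}\label{M}
M\ge\max\Big\{1,\ D^{1/\eta},\ \sup_{t\in I}\|w(t)\|_{L^2}^2\Big\}.
\end{equation}
All space-time norms are taken over $I$. Since $1/\eta>2^*>q$, \eqref{interp} gives
\begin{equation}\label{uv}
\|u\|_{L^\infty L^2}^2\lesssim M,\qquad\|v\|_{L^q_{t,x}}^q\le D^q\le M .
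\end{equation}
The function $w$ solves \eqref{forced} with $G=F(u)$, and $G\in L^1L^2+X'$ by \eqref{pointwise}.

Let $\varepsilon\in(0,1)$ be a small constant, to be chosen in terms of $n$ and $p$. Define $R$ and $B$ by
\begin{equation}\label{RB}
R^{-\beta}M^{\frac2n}=\varepsilon,\qquad B=M+\sup_{\Lambda\ge R}\Lambda\,\omega(\Lambda)^2 .
\end{equation}
Thus $R=\varepsilon^{-1/\beta}M^{2/(d-1)}$, and we may assume that $R\ge2d$. The number $B$ is finite, because Proposition \ref{prop:virial} and Lemma \ref{lem:A} give
\[
\Lambda\,\omega(\Lambda)^2\lesssim M+\|u\|_{L^q_{t,x}}^{p+1}\|w\|_{L^q_{t,x}}<\infty
\]
uniformly in $\Lambda$. Until $\varepsilon$ is fixed, the implicit constants do not depend on it.

\begin{proposition}\label{prop:reg}
If $\varepsilon$ is sufficiently small, then
\begin{equation}\label{reg}
\Omega(\Lambda)^2\lesssim\Lambda^{-\beta}B\qquad\text{for all }\Lambda\ge R,
\end{equation}
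and
\begin{equation}\label{E}
E:=\int_0^\infty e^{-Rb/2}\,\|\delta_bw\|_{L^q_{t,x}}^q\,\frac{db}b\lesssim\varepsilon^\vartheta B .
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi\in\{\psi_0,\psi_1\}$ and $\Lambda\ge R$. Since $\int\psi=0$ and $\delta_bF(u)=F(U_bu)-F(u)$, \eqref{pointwise} gives
\[
|Q^\psi_\Lambda F(u)|\lesssim\kappa\,\Lambda\int_{|b|\le1/\Lambda}|\delta_bu|\,db+\Lambda\int_{|b|\le1/\Lambda}(|u|+|U_bu|)^{\frac4n}|\delta_bu|\,db .
\]
Split $Q^\psi_\Lambda F(u)=G_0+G_2$ in proportion to these two terms. We use $\kappa|I|\le1$, \eqref{uv}, and H\"older's inequality with $\frac1{2_*}=\frac2n+\frac1{2^*}$ to obtain
\[
\|G_0\|_{L^1L^2}\lesssim M^{\frac12},\qquad\|G_2\|_{X'}\lesssim M^{\frac2n}\big(\Omega(\Lambda)+D\big).
\]
By \eqref{RB} and \eqref{M},
\[
\Lambda^{-\beta}M^{\frac2n}D\le\Lambda^{-\frac\beta2}M^{\frac1n+\eta}\le\Lambda^{-\frac\beta2}M^{\frac12}.
\]
Proposition \ref{prop:piece} therefore gives
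\[
\|Q^\psi_\Lambda w\|_X\lesssim\Lambda^{-\frac\beta2}B^{\frac12}+\Lambda^{-\beta}M^{\frac2n}\,\Omega(\Lambda).
\]
We insert this bound, at the scales $2^j\Lambda$, into Lemma \ref{lem:LP}. Since $\Omega$ is nonincreasing, the result is
\[
\Omega(\Lambda)\lesssim\Lambda^{-\frac\beta2}B^{\frac12}+\varepsilon\,\Omega(\Lambda).
\]
As $\Omega(\Lambda)\lesssim\|w\|_X<\infty$, the last term can be absorbed for small $\varepsilon$. This proves \eqref{reg}.

For $0<b\le1/R$, \eqref{reg} gives $\|\delta_bw\|_X^2\lesssim b^\beta B$. For $b>1/R$, put $N=\lceil Rb\rceil$ and write $\delta_b=\sum_{j=0}^{N-1}U_{jb/N}\,\delta_{b/N}$. The operators $U_a$ with $a\ge0$ are contractions on every $L^\rho$, so $\|\delta_bw\|_X\le2Rb\,\Omega(R)$. For all $b>0$ we thus have
\[
M^{\frac2n}\|\delta_bw\|_X^2\lesssim\varepsilon B\big((Rb)^\beta+(Rb)^2\big),\qquad\|\delta_bw\|_{L^\infty L^2}^2\le4M .
\]
By \eqref{interp} and $M\le B$,
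\[
\|\delta_bw\|_{L^q_{t,x}}^q\lesssim\varepsilon^\vartheta B\big((Rb)^\beta+(Rb)^2\big)^\vartheta .
\]
Integration against $e^{-Rb/2}\,b^{-1}\,db$ proves \eqref{E}.
\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2} a priori estimates}

\begin{proposition}\label{prop:apriori}
In the setting of Section \ref{sec42},
\begin{align}
\int_I\!\int|w|^q\,dx\,dt&\lesssim M^{1+\frac2{d-1}},\label{S}\\
\sup_{t\in I}\Big|\|w(t)\|_{L^2}^2-\|w(t_0)\|_{L^2}^2\Big|&\lesssim D\,M^{1-\eta}.\label{flux}
\end{align}
\end{proposition}

\begin{proof}
Let $S$ be the left-hand side of \eqref{S}. It is finite, because $w\in Z(I)$.

\emph{Step 1: the terms containing $v$.} Let $\tilde w$ be either $w$ or $\Lambda^{-1}A_\Lambda w$ with $\Lambda\ge R$. Put $W=|v|+|w|+|\tilde w|$. By Lemma \ref{lem:A} and \eqref{uv},
\[
\|W\|_{L^\infty L^2}^2\lesssim M,\qquad\|W\|_{L^q_{t,x}}^q\lesssim S+M .
\]
By \eqref{pointwise} and H\"older's inequality,
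\[
\iint W^p|v|^2\le\kappa|I|\,\|v\|_{L^\infty L^2}^2+\|W\|_{L^\infty L^2}^{4/n}\|v\|_X^2\lesssim M^{\frac2n}D^2 .
\]
Since $W^{p+1}=W^{q/2}W^{p/2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{P}
\iint|F(u)-F(w)|\,|\tilde w|\lesssim\iint W^{p+1}|v|\lesssim D\,M^{\frac1n}(S+M)^{\frac12}=:P .
\end{equation}

\emph{Step 2: the virial inequality.} Apply Proposition \ref{prop:virial} with $G=F(w)+(F(u)-F(w))$ and divide by $\Lambda$. We use Lemma \ref{lem:trap} for the first part of $G$ and \eqref{P} for the second. For all $\Lambda\ge R$ this yields
\begin{equation}\label{closed}
\Lambda\,\omega(\Lambda)^2+\frac S\Lambda\lesssim M+E+P\lesssim M+\varepsilon^\vartheta B+P ,
\end{equation}
where the last step is \eqref{E}. Taking the supremum over $\Lambda$, we find $B\lesssim M+\varepsilon^\vartheta B+P$. We now fix $\varepsilon$ so small that the middle term can be absorbed. Then $B\lesssim M+P$, and \eqref{closed} with $\Lambda=R$ gives
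\[
S\lesssim R\,(M+P).
\]

\emph{Step 3: conclusion.} By \eqref{M} and the definition of $\eta$,
\[
D\,M^{\frac1n}\le M^{\frac12-\frac1{d-1}}\lesssim(M/R)^{\frac12}.
\]
Hence $S\lesssim RM+(RM)^{1/2}(S+M)^{1/2}$. This implies $S\lesssim RM$, which is \eqref{S}. It follows that
\[
P\lesssim D\,M^{\frac1n+\frac12+\frac1{d-1}}=D\,M^{1-\eta}.
\]
Finally, $\im(F(w)\overline w)=0$. Thus \eqref{flux} follows from \eqref{mass} and from \eqref{P} with $\tilde w=w$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:crit} and \ref{thm:sub}}
Let $u=v+w$ be the maximal solution given by Proposition \ref{prop:local}, and let $0<T<T_{\max}$. Put $N=1$ if $p=\frac4n$ and $N=\lceil T\rceil$ otherwise. Divide $[0,T]$ into $N$ intervals of equal length. Each of them satisfies $\kappa|I|\le1$. For a large constant $C_1\ge1$, set
\[
M=\max\Big\{1,\ (C_1ND)^{1/\eta},\ \sup_{0\le t\le T}\|w(t)\|_{L^2}^2\Big\}.
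\]
Then \eqref{M} holds on each interval. Adding the estimates \eqref{flux} and choosing $C_1$ large, we obtain
\[
\sup_{0\le t\le T}\|w(t)\|_{L^2}^2\le\|u_0\|_{L^2}^2+CND\,M^{1-\eta}\le\|u_0\|_{L^2}^2+\frac M2 .
\]
Together with \eqref{S}, this gives
\begin{equation}\label{final}
M\le\max\Big\{1,\ (C_1ND)^{1/\eta},\ 2\|u_0\|_{L^2}^2\Big\},\qquad
\int_0^T\!\!\int|w|^q\,dx\,dt\lesssim N\,M^{1+\frac2{d-1}} .
\end{equation}
If $T_{\max}$ were finite, these bounds would be uniform as $T\uparrow T_{\max}$. In view of \eqref{uv}, this would contradict Proposition \ref{prop:local}(iii). Hence $T_{\max}=\infty$.

The estimates \eqref{mainbound} and \eqref{subbound} follow from \eqref{final}, \eqref{uv} and \eqref{D}. Uniqueness and continuous dependence are part of Proposition \ref{prop:local}.

It remains to prove scattering for $p=\frac4n$. By \eqref{mainbound}, $F(u)\in Y'(\R_+)$. Hence \eqref{duhamel} and \eqref{str} show that $e^{-it\Delta}w(t)$ converges in $L^2$ as $t\to\infty$. So does $e^{-it\Delta}v(t)$, by Corollary \ref{cor:v}. The sum $u_+$ of the two limits is odd, and $e^{it\Delta}$ acts on odd functions as $e^{it\Delta_D}$. \qed

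\subsection{Proof of Theorem \ref{thm:nosym}}
Let $u=v+w$ be the maximal solution, and suppose that $T_{\max}<\infty$. Since $\im(F(u)\overline w)=-\im(F(u)\overline v)$, \eqref{mass} gives
\begin{equation}\label{mass2}
\|w(t)\|_{L^2}^2\le\|w(t_0)\|_{L^2}^2+2\int_{t_0}^t\!\int|u|^{p+1}|v|\,dx\,d\tau .
\end{equation}

\emph{Case (i).} Put $\theta=\frac{np}2-1\in[0,1)$. By H\"older's inequality,
\[
\|F(u)\|_{L^{2_*}}\le\|u\|_{L^2}^{p+1-\theta}\|u\|_{L^{2^*}}^\theta .
\]
Let $I=[t_0,t_1]\subset[0,T_{\max})$ and $M=\max\{1,D^2,\sup_I\|w\|_{L^2}^2\}$. By \eqref{str}, we have $\|u\|_X\lesssim M^{1/2}+\|F(u)\|_{X'}$. Since $2(1-\theta)=4-np$, H\"older's inequality in time gives
\[
\|F(u)\|_{X'}\lesssim\Big(|I|^{\frac12}M^{\frac12+\frac p{4-np}}\Big)^{1-\theta}\Big(M^{\frac12}+\|F(u)\|_{X'}\Big)^\theta .
\]
The condition $p\le\frac4{n+2}$ is equivalent to $\frac p{4-np}\le\frac12$. By Young's inequality,
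\[
\|u\|_X+\|F(u)\|_{X'}\lesssim M^{\frac12}+|I|^{\frac12}M .
\]
Now \eqref{mass2} gives
\[
\sup_I\|w\|_{L^2}^2\le\|w(t_0)\|_{L^2}^2+CD\big(M^{\frac12}+|I|^{\frac12}M\big).
\]
If $CD|I|^{1/2}\le\frac14$, it follows that $M\le2\|w(t_0)\|_{L^2}^2+C'(1+D^2)$. The admissible length of $I$ depends only on $D$. After finitely many steps we obtain a bound for $\|u\|_{Z([0,T])}$ that is uniform in $T<T_{\max}$. By \eqref{interp}, this contradicts Proposition \ref{prop:local}(iii).

\emph{Case (ii).} We bound the mass by the Gronwall argument of \cite{FLL}. We then compare $w$ with a solution of the Cauchy problem, as is done for stochastic equations in \cite{FX,OO}.

Proposition \ref{prop:v} and the Sobolev embedding give $v\in L^2(\R_+;L^{2n/(n-4)})$, where the exponent is $\infty$ for $n=4$. Moreover,
\[
\int|u|^{1+\frac4n}|v|\,dx\le\|u\|_{L^2}^{1+\frac4n}\|v\|_{L^{2n/(n-4)}},\qquad 1+\tfrac4n\le2 .
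\]
By \eqref{mass2} and Gronwall's inequality, there is $M<\infty$ such that $\|w(t)\|_{L^2}^2\le M$ on $[0,T_{\max})$. We use two known results for $i\partial_t\tilde w+\Delta\tilde w=F(\tilde w)$ on $\R^n$.
\begin{itemize}[label={--}]
\item By Dodson's theorem \cite{Do}, there is $L=L(M)$ such that every solution of mass at most $M$ is global and satisfies $\|\tilde w\|_{Y(\R)}\le L$.
\item By the stability theorem \cite[Lemma 3.6]{TVZ2}, there is $\varepsilon_1=\varepsilon_1(M,L)>0$ with the following property. Suppose that $i\partial_tw+\Delta w=F(w)+e$ on $I=[t_0,t_1]$, with $\|w\|^2_{L^\infty L^2}\le M$, $\|w\|_Y\le L+2$ and $\|e\|_{Y'}\le\varepsilon_1$. Then the solution with $\tilde w(t_0)=w(t_0)$ satisfies $\|w-\tilde w\|_Y\le1$.
\end{itemize}
In our case $e=F(v+w)-F(w)$. As long as $\|w\|_{Y([t_0,t_1])}\le L+2$, we have
\[
\|e\|_{Y'([t_0,t_1])}\lesssim(L+2+D)^{\frac4n}\,\|v\|_{Y([t_0,T_{\max}])}.
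\]
If $t_0$ is close enough to $T_{\max}$, this gives $\|e\|_{Y'}\le\varepsilon_1$, and hence $\|w\|_{Y([t_0,t_1])}\le L+1$. By continuity in $t_1$, the last bound holds for all $t_1<T_{\max}$. This contradicts Proposition \ref{prop:local}(iii). \qed

\end{document}
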